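# The sample complexity of privately learning Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the number of samples needed to learn the couplings of a bounded-width pairwise Markov random field on $p$ variables to entrywise error $\alpha$ under $\rho$-concentrated differential privacy. For $\alpha\ge1/p$ it is
$$\Theta\left(\frac{\log p}{\alpha^2}+\frac{\sqrt p}{\alpha^{3/2}\sqrt\rho}+\sqrt{\frac{p\log p}{\alpha\rho}}\right).$$
This improves both the upper and the lower bound of Zhang, Kamath, Kulkarni and Wu. Polynomial-time algorithms come within a factor $\sqrt{\log p}$ of the optimum for every fixed interaction order and alphabet. We also obtain tight bounds for pure privacy and for structure learning. Our main tool is an estimator built from the optimal values of convex programs. Even without privacy, it improves the rate for bounded-width models from $\log p/\alpha^4$ to the optimal $\log p/\alpha^2$.

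## 1. Introduction

### The problem

Fix an order $t\ge2$, an alphabet size $k\ge2$ and a width $\lambda\ge1$. Let $\mathcal H$ be the convex set of functions $h(x)=\sum_{1\le|J|\le t}h_J(x_J)$ on $[k]^p$ such that each $h_J$ sums to zero in each argument and
$$\sum_{J\ni i}\ \max_{z:\,z_i=b}|h_J(z)|\le\lambda\qquad\text{for all } i\in[p],\ b\in[k].$$
We observe $n$ independent samples from $P_h\propto e^h$. This is the width used in [ZKKW]. (We also center the external fields, which at most doubles the width when $k>2$.) The Ising model is the case $k=t=2$. No degree bound is assumed.

We consider three tasks, each with success probability $2/3$.

- **Parameter learning:** estimate every $h_I(u)$ with $|I|=t$ to within $\alpha$. For $t=2$ this is the problem of [ZKKW].
- **Maximal-parameter learning:** do the same for every maximal $I$, meaning that $h_J=0$ for all $J\supsetneq I$. This is their problem for $t\ge3$, and it includes the first task.
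- **Structure learning** ($t=2$): find the graph $\{I:|I|=2,\ h_I\ne0\}$, given that each edge has $\|h_I\|_\infty\ge\eta$.

Datasets are neighbors if their Hamming distance, written $\operatorname{dist}$, is one. An algorithm is $\rho$-zCDP if its output laws on neighbors have order-$\nu$ Rényi divergence at most $\rho\nu$ for all $\nu>1$. The notions $\varepsilon$-DP and $(\varepsilon,\delta)$-DP have their usual meanings. Privacy is required on all datasets.

Throughout, $\rho,\varepsilon\le1$ and $\delta\le1/2$. The dimension $p$ exceeds a large constant, and $\alpha,\eta$ are below a small constant. Constants may depend on $t,k,\lambda$ unless called absolute.

### Previous results

To our knowledge, the best private bounds are those of Zhang, Kamath, Kulkarni and Wu [ZKKW].

- Their main theorem gives $\rho$-zCDP parameter learning for $t=2$ with
$$O\left(\frac{\lambda^2k^5e^{O(\lambda)}\log(pk)}{\alpha^4}+\frac{\lambda^2k^{5.5}e^{O(\lambda)}\sqrt p\,\log^2(pk)}{\alpha^3\sqrt\rho}\right)$$
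samples. For Ising models the two exponentials are $e^{12\lambda}$ and $e^{9\lambda}$. Their lower bound, under approximate DP, is $\Omega(\sqrt p/(\alpha\varepsilon))$.
- For maximal parameters of binary models they use $O(\alpha^{-6}\log p+\alpha^{-9/2}\sqrt{p/\rho}\,\log^2p)$ samples and exponential time. A variant that calls an optimization oracle has dimension dependence $p^{5/4}$.
- For structure learning they give the upper bound $O(\log p\,\log(1/\delta)/(\varepsilon\eta^4))$ under approximate DP. Their lower bounds are $\Omega(\sqrt{p/\rho})$ under zCDP and $\Omega(p/\varepsilon+\sqrt p/(\eta\varepsilon))$ under pure DP.

Without privacy, the best rate we know of under a width bound alone is $O(\log p/\alpha^4)$ [KM, WSD, VML]; see also the recent work [JSVLM]. The $\alpha^{-2}$ rate of [VMLC] has an additional polynomial dependence on the maximum degree.

### New results

Put $K=\min\{p/\alpha,\ p^t\}$.

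**Theorem 1.** The sample complexity of $\rho$-zCDP parameter learning is
$$\Theta\left(\frac{\log p}{\alpha^2}+\sqrt{\frac K\rho}\left(\frac1\alpha+\sqrt{\log p}\right)\right).$$
The same holds for maximal-parameter learning when $\alpha\le(\log p)^{-3/2}$.

**Theorem 2.** Maximal-parameter learning is possible in polynomial time with the following numbers of samples.

(a) Without privacy, $O(\log p/\alpha^2)$, even if $c\alpha n$ samples are replaced adversarially. This is optimal.

(b) Under $\rho$-zCDP, $O\big(\log p/\alpha^2+\sqrt{K\log p}/(\alpha\sqrt\rho)\big)$. For $t=2$, with an absolute constant, it suffices to take
$$n=O\left(\frac{\lambda^2k^4e^{4\lambda}(k+\log p)}{\alpha^2}+\frac{k^3e^{4\lambda}\sqrt{\lambda p\log(pk)}}{\alpha^{3/2}\sqrt\rho}\right).$$

(c) Under $(\varepsilon,\delta)$-DP with $\delta\ge e^{-p}$, $O\big(\log p/\alpha^2+\sqrt{K\log(1/\delta)}/(\alpha\varepsilon)\big)$. Conversely, every algorithm needs $\Omega(\sqrt K/(\alpha\varepsilon))$ samples if $\delta\le\varepsilon/\sqrt K$.

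**Theorem 3.** Let $t=2$.

(a) For $\alpha\ge p^{-1/3}$, $\varepsilon$-DP parameter learning has sample complexity $\Theta(p\log p/(\alpha\varepsilon))$. The same holds for structure learning, with $\eta$ in place of $\alpha$.

(b) For $\eta\ge p^{-1/4}$, $\rho$-zCDP structure learning has sample complexity $\Theta\big(\sqrt{p\log p/(\eta\rho)}\big)$.

(c) Under $(\varepsilon,\delta)$-DP, structure learning is possible in polynomial time with $O\big(\log p/\eta^2+\log(1/\delta)/(\eta\varepsilon)\big)$ samples. This is optimal for $p^{-O(1)}\le\delta\le\varepsilon/p$.

The algorithms for Theorems 1, 3(a) and 3(b) are not efficient. Theorem 2(b) is within a factor $O(\min\{1/\alpha,\sqrt{\log p}\})$ of optimal, and Theorem 2(c) leaves a gap of $\sqrt{\log(1/\delta)}$. We do not claim optimal dependence on $t,k,\lambda$.

### Standard facts

We use the Laplace and exponential mechanisms and the following facts from [BS].

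- Adding $\mathcal N(0,L^2/(2\rho))$ noise to each coordinate of a statistic with $\ell_2$ sensitivity $L$ is $\rho$-zCDP.
- zCDP parameters add under adaptive composition.
- $\rho$-zCDP implies $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.
- Output laws on datasets at distance $j$ have KL divergence at most $\rho j^2$ under $\rho$-zCDP, and at most $\varepsilon j$ under $\varepsilon$-DP.

The first three also hold for any one fixed pair of neighbors. Unqualified "sensitivity" means $\ell_\infty$ sensitivity.

## 2. An estimator with sensitivity $O(1/n)$

A *coordinate* is a pair $a=(I,u)$ with $1\le|I|\le t$ and $u\in[k]^I$. There are $N\le(pk)^t$ coordinates. Define
$$\theta_a(x)=\sum_{J\supseteq I}h_J(u,x_{J\setminus I}),\qquad \beta_a=\mathbb E_{P_h}\theta_a,\qquad w_a=\sum_{J\supseteq I}\ \max_{z_I=u}|h_J(z)|.$$
Then $|\beta_a|\le\|\theta_a\|_\infty\le w_a\le\lambda$. If $I$ is maximal then $\beta_a=h_I(u)$, so it suffices to estimate $\beta$.

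For fixed $J\ni i$ and $b\in[k]$, at most $(k+1)^{t-1}$ coordinates have $i\in I\subseteq J$ and $u_i=b$. Hence, for each vertex $i$,
$$\sum_{a=(I,u):\,I\ni i}w_a\le\Lambda:=k(k+1)^{t-1}\lambda.\tag{1}$$

Let $\Pi$ act on functions on $[k]^I$ by subtracting the uniform average in each argument in turn. Its $\ell_\infty$ operator norm is at most $2^t$. It annihilates any function that does not depend on some argument, so $\Pi[h(\cdot,x_{-I})](u)=\theta_{I,u}(x)$.

For $g\in\mathcal H$ define
$$\ell_{I,u}(g;x)=g(u,x_{-I})-g(x)+\mathbf 1[x_I=u]\sum_{v\in[k]^I}e^{g(v,x_{-I})-g(x)}.$$
This is convex in $g$. It is modeled on the variational formula for KL divergence [NWJ]. For a dataset $W$ with empirical average $\mathbb E_W$, set
$$V_{I,u}(W)=\min_{g\in\mathcal H}\mathbb E_W\,\ell_{I,u}(g;x),\qquad \hat\beta_{I,\cdot}(W)=\Pi\,V_{I,\cdot}(W).$$
The estimator uses only the minimum values, which are stable even when the minimizers are not. Put
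$$M=k^te^{2t\lambda},\qquad \Gamma=2^t(1+2tk\lambda),\qquad \Delta=2^{t+3}M/n.$$

**Lemma 4.** On datasets of size $n$, $\hat\beta$ has sensitivity at most $\Delta$. Suppose $\xi\le1$ and
$$n\ge C\,\Gamma^2M\,(k^{t-1}+t\log(pk))/\xi^2,$$
with $C$ absolute. Then with probability $0.99$ over $D\sim P_h^n$,
$$|\hat\beta_a(D)-\beta_a|\le\xi\quad\text{and}\quad|\mathbb E_D\theta_a-\beta_a|\le\xi\qquad\text{for all }a.\tag{2}$$

*Proof.* Changing at most $t$ variables changes any $g\in\mathcal H$ by at most $2t\lambda$, so $|\ell_{I,u}|\le2M$. Replacing one sample therefore moves each $V_{I,u}$ by at most $4M/n$, and $\hat\beta$ by at most $\Delta/2$.

Write $\pi(v)=P_h(X_I=v\mid X_{-I}=x_{-I})$. Then $1/\pi(u)\le M$ and
$$\ell_{I,u}(h;x)=h(u,x_{-I})-h(x)+\mathbf 1[x_I=u]/\pi(u).$$
The derivative of the loss at $h$ in the direction of a function $\phi$ is
$$L_{I,u}[\phi](x)=\phi(u,x_{-I})-\phi(x)+\mathbf 1[x_I=u]\sum_v\frac{\pi(v)}{\pi(u)}\big(\phi(v,x_{-I})-\phi(u,x_{-I})\big).$$
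Given $x_{-I}$, the first two terms have mean $\phi(u,x_{-I})-\sum_v\pi(v)\phi(v,x_{-I})$, and the last term has the opposite mean. Also $L_{I,u}[\phi]=0$ if $\phi$ does not depend on $x_I$.

Let $\Phi$ be the set of functions $\mathbf 1[x_i=b]\,\sigma(x)$, where $\sigma$ is a $\pm1$-valued function of $t-1$ variables other than $x_i$. Thus $|\Phi|\le kp^t2^{k^{t-1}}$. Let $\mathcal F_I$ consist of the *tests*
$$\pm\big(\mathbf 1[x_I=u]/\pi(u)-1\big)\quad\text{and}\quad L_{I,u}[\phi]\qquad(u\in[k]^I,\ \phi\in\Phi).$$
This family is closed under negation, and each $f\in\mathcal F_I$ satisfies $\mathbb E[f\mid X_{-I}]=0$. Put $e_I(W)=\max_{f\in\mathcal F_I}\mathbb E_Wf$.

Take $g\in\mathcal H$. Assign each $J$ meeting $I$ to one vertex $i\in I\cap J$, and write $g_J=\sum_b\mathbf 1[x_i=b]g_J$. The $b$-th summand is $\max_{z_i=b}|g_J(z)|$ times a convex combination of elements of $\Phi$. These weights total at most $tk\lambda$, so $|\mathbb E_WL_{I,u}[g]|\le tk\lambda\,e_I(W)$.

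Convexity gives $\ell_{I,u}(g;x)\ge\ell_{I,u}(h;x)+L_{I,u}[g-h](x)$. Since $h$ is feasible,
$$\mathbb E_W\ell_{I,u}(h;x)-2tk\lambda\,e_I(W)\le V_{I,u}(W)\le\mathbb E_W\ell_{I,u}(h;x).$$
Hence $V_{I,u}(W)$ is within $(1+2tk\lambda)e_I(W)$ of $1+\mathbb E_W[h(u,x_{-I})-h(x)]$. Applying $\Pi$ gives, for every dataset $W$,
$$|\hat\beta_{I,u}(W)-\mathbb E_W\theta_{I,u}|\le\Gamma\,e_I(W).\tag{3}$$

Each test satisfies $|f|\le2+2\cdot\mathbf 1[x_I=u]/\pi(u)$, so $|f|\le4M$ and $\mathbb Ef^2\le16M$. The logarithm of the total number of tests is $O(k^{t-1}+t\log(pk))$. Bernstein's inequality and a union bound give $e_I(D)\le\xi/(2\Gamma)$ for all $I$, with probability $0.995$. Hoeffding's inequality gives $|\mathbb E_D\theta_a-\beta_a|\le\xi/2$ for all $a$, with the same probability. Now (3) implies (2). ∎

Each $V_{I,u}$ is the value of an explicit convex program of polynomial size. The ellipsoid method computes it deterministically to within $M/n$ in polynomial time. The computed estimator still has sensitivity at most $\Delta$, and its extra error $2^tM/n$ is absorbed by enlarging $C$.

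Replacing $c\alpha n$ samples moves $\hat\beta$ by at most $c\alpha n\Delta\le\alpha/2$ for small $c$. This proves the upper bound in Theorem 2(a).

From now on, set
$$\xi=\alpha/12,\qquad s=\min\{N,\lceil p\Lambda/\xi\rceil\}=\Theta(K).$$
For structure learning, set $\xi=\eta/12$. All our stated upper bounds allow us to assume $n\ge C\log p/\xi^2$. By (1), at most $s$ coordinates have $w_a\ge\xi$.

## 3. Efficient private release

Let $|y|_{(j)}$ be the $j$-th largest absolute entry of a vector $y$, or $0$ if there is none. Define
$$(T_my)_a=\operatorname{sign}(y_a)\big(|y_a|-|y|_{(m+1)}\big)_+ .$$
Thresholding at an order statistic is familiar from private top-$m$ release [DR]. The vector $T_my$ is $m$-sparse, and
$$\|T_my-y\|_\infty\le|y|_{(m+1)},\qquad\|T_my-T_my'\|_\infty\le2\|y-y'\|_\infty.$$
If $y(D)$ has sensitivity $\Delta$, then $T_my(D)$ has $\ell_2$ sensitivity at most $2\Delta\sqrt{2m}$ and $\ell_1$ sensitivity at most $4m\Delta$.

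**Proof of Theorem 2(b).** Release $T_s\hat\beta$ with Gaussian noise of variance $4s\Delta^2/\rho$ per coordinate. This is $\rho$-zCDP. Under (2) we have $|\hat\beta|_{(s+1)}\le2\xi$. The error is therefore at most $3\xi+C\Delta\sqrt{s\log N/\rho}$ with probability $0.99$, where $C$ is absolute. Substituting the parameters gives both bounds. ∎

The next lemma is a zCDP form of the main result of Ghazi, Kumar and Manurangsi [GKM]. Its proof uses their idea of iterated correction.

**Lemma 5.** If $y(D)\in\mathbb R^m$ has sensitivity $\Delta$, an efficient $\rho$-zCDP algorithm estimates it with $\ell_\infty$ error $O(\Delta\sqrt{m/\rho})$, with probability $0.99$. The algorithm is equivariant under permutations of the coordinates.

*Proof.* Put $z^0=0$, $m_j=\lfloor m4^{-j}\rfloor$ and $\sigma_j^2=8m\Delta^22^{-j}/\rho$. While $m_j\ge1$, set
$$z^{j+1}=z^j+T_{m_j}(y-z^j)+G^j,\qquad G^j\sim\mathcal N(0,\sigma_j^2\,\mathrm{Id}).$$
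Step $j$ is $2^{-j-1}\rho$-zCDP.

Let $r_j=|y-z^j|_{(m_j+1)}$, so $r_0=0$. By Markov's inequality, the probability that more than $m_{j+1}$ entries of $G^j$ exceed $5\sigma_j\sqrt{j+1}$ in absolute value is at most $2(4e^{-12.5})^{j+1}$. Otherwise $r_{j+1}\le r_j+5\sigma_j\sqrt{j+1}$. The failure probabilities sum to less than $0.01$, and the increments sum to $O(\Delta\sqrt{m/\rho})$. At termination $m_j=0$, so $r_j$ is the $\ell_\infty$ error. ∎

### Selecting the large coordinates

Put $y_a(D)=\big(|(T_s\hat\beta(D))_a|-7\xi\big)_+$. This vector is $s$-sparse and has sensitivity $2\Delta$. Let $\gamma(D)\ge0$ be a function of sensitivity $\Delta$, to be chosen later. Take a set $A$ of $2s$ labels containing $\operatorname{supp}y(D)$. It may include dummy labels, on which $y=0$. Consider the following procedure.

1. Apply Lemma 5 to $y(D)|_A$, obtaining $z$.
2. If $\max\{\|z-y(D)|_A\|_\infty,\ \gamma(D)\}+\mathcal N(0,2\Delta^2/\rho)>\xi/2$, output $\bot$. Otherwise output $S=\{a\in A:z_a>\xi\}$.

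Call its output law $R_D^A$. Let $\mathcal Y(D)$ be the family of all subsets of $\operatorname{supp}y(D)$ if $\gamma(D)\le\xi$, and the empty family otherwise. Let $Q_D$ be the restriction of $R_D^A$ to $\mathcal Y(D)$, without renormalization. By equivariance, $Q_D$ does not depend on $A$. The procedure has three properties.

**(S1)** Two neighbors $D,D'$ admit a common set $A$. For this $A$, composition shows that $R_D^A$ and $R_{D'}^A$ satisfy the $2\rho$-zCDP inequalities in both directions.

**(S2)** An output outside $\mathcal Y(D)\cup\{\bot\}$ requires the maximum in step 2 to exceed $\xi$, and hence the noise to be below $-\xi/2$. Such outputs have total probability at most
$$\delta_0=\exp\big(-\rho\xi^2/(16\Delta^2)\big).$$

**(S3)** Suppose $\gamma(D)=0$ and $n\ge C\sqrt{s/\rho}/\xi$. With probability $0.98$, the error in step 1 and the noise in step 2 are both at most $\xi/4$. The output then lies in $\mathcal Y(D)$ and contains every $a$ with $y_a>2\xi$. Under (2), every omitted coordinate has $|\beta_a|\le(2+7+2+1)\xi=\alpha$.

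Given $S$, the *final step* applies Lemma 5 to $\hat\beta|_S$ and outputs zero elsewhere. On $\bot$ it outputs zero. This step is $\rho$-zCDP. After a successful selection as in (S3), it has error at most $\alpha$ with probability $0.99$.

**Proof of the upper bound in Theorem 2(c).** Take $\gamma=0$, $\rho=c\varepsilon^2/\log(1/\delta)$ and $n\ge C\sqrt{s/\rho}/\xi$. Run the selection procedure, replace any output outside $\mathcal Y(D)$ by $\bot$, and run the final step. The resulting law does not depend on $A$.

By (S1) and (S2), the laws on two neighbors are each within total variation $\delta_0$ of laws that satisfy the $3\rho$-zCDP inequalities. The latter are $(\varepsilon,\delta/2)$-indistinguishable. Since $s\ge p$ and $\delta\ge e^{-p}$, a large $C$ gives $(1+e^\varepsilon)\delta_0\le\delta/2$. This proves privacy, and (S3) gives accuracy. ∎

For Theorem 1 we must remove the failure probability $\delta_0=e^{-\Theta(s)}$. There can be $e^{\Theta(s\log p)}$ possible outputs, which is too many to cover with uniform noise. Section 4 lets us show that only $e^{O(s)}$ of them are relevant near any one dataset. Section 5 shows that this is enough.

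## 4. Nearby datasets determine almost the same model

Fix $\tau\in(0,1/2]$ and put $\mu=\lceil C_1\tau^2\log(e/\tau)/\xi^2\rceil$, with $C_1$ a large constant. A coordinate $(I,u)$ *avoids* a vertex set $U$ if $I\cap U=\emptyset$.

Call $D$ *typical for $h$* if (2) holds and the following is true. For every $W$ obtained by deleting at most $\tau n$ samples from $D$, there is a set $U$ of at most $2t\mu$ vertices such that
$$|\hat\beta_a(W)-\mathbb E_W\theta_a|\le\xi\qquad\text{for all $a$ avoiding }U.$$
This is a form of resilience in the sense of [SCV].

**Lemma 6.** If $n\ge C\log p/\xi^2$, then $D\sim P_h^n$ is typical for $h$ with probability $0.98$. The constant $C$ does not depend on $\tau$.

*Proof.* Let $\operatorname{osc}_jf$ be the largest change in $f$ caused by changing $x_j$. The norm $\|f\|_*=\|f\|_\infty+\sum_j\operatorname{osc}_jf$ is submultiplicative, so $\|e^f\|_*\le e^{\|f\|_*}$.

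The function $h(v,x_{-I})-h(u,x_{-I})$ is a sum of functions of at most $t$ variables whose sup norms total at most $2tk\lambda$. Hence $\pi(v)/\pi(u)$ and $1/\pi(u)=\sum_v\pi(v)/\pi(u)$ have bounded $*$-norm. It follows that every test has $\|f\|_*\le B$ for a constant $B$.

A *system* consists of disjoint sets $I_1,\dots,I_\mu$ and tests $f_r\in\mathcal F_{I_r}$ such that changing any one block $x_{I_r}$ changes $F=\sum_rf_r$ by at most $2B$. There are at most $p^{O(\mu)}$ systems.

We bound the tails of $F$ by Chatterjee's method of exchangeable pairs [Ch]. Let $X\sim P_h$, and obtain $X^r$ by resampling block $I_r$ from its conditional law. The pair $(X,X^r)$ is exchangeable and $\mathbb E[f_r(X^r)\mid X]=0$. Thus, for real $z$,
$$\mathbb E\big[f_r(X)e^{zF(X)}\big]=\tfrac12\,\mathbb E\big[(f_r(X)-f_r(X^r))(e^{zF(X)}-e^{zF(X^r)})\big].$$
Since $|e^x-e^y|\le|x-y|(e^x+e^y)/2$, this is at most $B^2|z|\,\mathbb Ee^{zF}$ in absolute value. Summing over $r$ and integrating in $z$ gives $\mathbb Ee^{zF}\le e^{\mu B^2z^2/2}$.

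Consequently, the sum of $F$ over $j$ specified samples exceeds $\mu\xi n/(4\Gamma)$ in absolute value with probability at most $2\exp(-c\mu\xi^2n^2/j)$. Take a union bound over all systems, over the whole sample, and over all subsamples of size at most $\tau n$. The total probability is at most
$$p^{O(\mu)}\left(e^{-c\mu\xi^2n}+(e/\tau)^{\tau n}e^{-c\mu\xi^2n/\tau}\right)\le0.01,$$
by the choices of $\mu$ and $n$. Outside this event, subtracting the deleted samples and using $|W|\ge n/2$ gives
$$\mathbb E_WF\le\mu\xi/\Gamma\qquad\text{for every system and every admissible }W.\tag{4}$$

Fix $W$ and call $I$ *bad* if $e_I(W)>\xi/\Gamma$. Suppose there were $2\mu$ disjoint bad sets $I_r$, with witnessing tests $f_r$. The $2\mu$ numbers $\sum_{j\in I_r}\sum_{r'}\operatorname{osc}_jf_{r'}$ total at most $2\mu B$, so at least $\mu$ of them are at most $2B$. The corresponding sets and tests form a system that violates (4).

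Let $U$ be the union of a maximal disjoint family of bad sets. Then $|U|\le2t\mu$ and $U$ meets every bad set. Now apply (3). ∎

Primes below denote quantities belonging to a second model $h'$.

**Corollary 7.** Suppose $D$ is typical for $h$, $D'$ is typical for $h'$, and $\operatorname{dist}(D,D')\le\tau n$. There is a set $U$ of at most $4t\mu$ vertices such that every $a=(I,u)$ avoiding $U$ satisfies
$$|\beta'_a|\le3\xi+w_a+\tau w'_a,\qquad\text{and}\qquad|\beta_a-\beta'_a|\le2\xi\ \text{ if }|I|=t.$$

*Proof.* Let $W$ be the common part of the two datasets, and let $U$ be the union of the two exceptional sets. Comparison with $\hat\beta_a(W)$ gives $|\mathbb E_W\theta_a-\mathbb E_W\theta'_a|\le2\xi$. For $|I|=t$ both functions are constant, which gives the second claim. In general,
$$|\beta'_a|\le\xi+|\mathbb E_{D'}\theta'_a|\le\xi+|\mathbb E_W\theta'_a|+\tau w'_a\le3\xi+w_a+\tau w'_a.\qquad∎$$

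## 5. Removing the failure probability

Mixing with a uniform distribution is a known way to remove a small failure probability from a privacy guarantee [BV, LWMW]. Its cost depends on the total number of outputs. In the following version, the permitted failure probability depends only on the number of nearby outputs.

**Lemma 8.** Let $H\ge1$ and $r>0$. For each dataset $D$, let $Q_D$ be a measure of mass at most one on a finite set $\mathcal Y(D)$. Put $\mathcal Y=\bigcup_D\mathcal Y(D)$. Assume the following.

(i) For all neighbors $D,D'$ there are probability measures $R,R'$ on a finite superset of $\mathcal Y$ that satisfy the $2\rho$-zCDP inequalities in both directions. Moreover, $R=Q_D$ on $\mathcal Y(D)$ and $R(S)\le e^{-30H}$ for $S\in\mathcal Y\setminus\mathcal Y(D)$. The same holds for $R'$ and $D'$.

(ii) For every $D$, $\ \big|\bigcup_{\operatorname{dist}(D,D')\le r}\mathcal Y(D')\big|\le e^H$.

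(iii) $\log|\mathcal Y|\le\rho r^2/2$.

Then there is an $O(\rho)$-zCDP mechanism with range $\mathcal Y\cup\{\bot\}$ that outputs each $S$ with probability at least $0.95\,Q_D(S)$.

*Proof.* For $S\in\mathcal Y$ define
$$\psi_D(S)=\sqrt{2H+12}+\sqrt\rho\,\min\{\operatorname{dist}(D,D'):S\in\mathcal Y(D')\},\qquad b_D(S)=e^{-\psi_D(S)^2}.$$
Split the outputs according to whether the minimum is at most $r$. Conditions (ii) and (iii) give
$$\sum_S\sqrt{b_D(S)}\le2e^{-6}<0.01.\tag{5}$$
Put $m_D=\max\{Q_D,b_D\}$. The mechanism outputs $S$ with probability $0.95\,m_D(S)$. It outputs $\bot$ with the remaining probability, which is at least $0.04$.

Fix neighbors $D,D'$ and abbreviate to $b,b',m,m'$. Since $|\psi_D-\psi_{D'}|\le\sqrt\rho\le1\le\psi_D$, we have $\log(b/b')\le3\sqrt\rho\,\psi_D$. By (5), for $z>0$,
$$b\{\log(b/b')>z\}\le0.01\,e^{-z^2/(18\rho)}.$$
The Rényi bounds and Markov's inequality give $R\{\log(R/R')>z\}\le e^{-(z-2\rho)^2/(8\rho)}$ for $z\ge2\rho$. This probability is therefore at most $2e^{-z^2/(16\rho)}$ for all $z>0$.

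On $\mathcal Y(D)\cup\mathcal Y(D')$, both $b$ and $b'$ are at least $e^{-(\sqrt{2H+12}+1)^2}\ge e^{-30H}$. By (i), on this set we have exactly
$$m=\max\{R,b\},\qquad m'=\max\{R',b'\}.$$
Elsewhere $m=b$ and $m'=b'$. So at every $S$, either $m=R$ and $m/m'\le R/R'$, or $m=b$ and $m/m'\le b/b'$. Hence
$$m\{\log(m/m')>z\}\le3e^{-z^2/(18\rho)},\tag{6}$$
and the same holds with $m$ and $m'$ exchanged.

Integrating (6) gives $\sum(m-m')_+\le\sum m\,(\log(m/m'))_+=O(\sqrt\rho)$, and symmetrically. The two probabilities of $\bot$ thus have log-ratio $O(\sqrt\rho)$ in absolute value.

Let $P,P'$ be the output laws and put $Z=\log(P/P')$. We have shown that $P(Z>z)$ and $P'(Z<-z)$ are at most $Ce^{-z^2/(C\rho)}$. These dominate $P'(Z>z)$ and $P(Z<-z)$, respectively. So $Z$ has sub-Gaussian norm $O(\sqrt\rho)$ under both laws. Also
$$\mathbb E_PZ\le\sum(P-P')Z\le\sum\max\{P,P'\}Z^2=O(\rho).$$
Therefore
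$$\log\mathbb E_Pe^{(\nu-1)Z}\le C\rho(\nu-1)+C\rho(\nu-1)^2=C\rho\,\nu(\nu-1)$$
for all $\nu>1$. This is $C\rho$-zCDP. ∎

In the applications we rescale $\rho$ by a constant to obtain exactly $\rho$-zCDP.

## 6. The optimal upper bounds

### Theorem 1

If $s=N$, apply Lemma 5 to $\hat\beta$. Otherwise $1/\xi\le N$ and $s=\Theta(p/\xi)$. For parameter learning, first discard the coordinates with $|I|<t$. Set
$$\tau=\min\{1/2,\ \xi\sqrt{\log p}\},\qquad r=\tau n/4.$$
Then $\mu=O(\log^2p)$ and $\xi/\Delta\le r$.

Let $\mathcal T$ be the set of datasets that are typical for some model. Use the selection procedure of Section 3 with $\gamma(D)=\Delta\cdot\operatorname{dist}(D,\mathcal T)$. We check the hypotheses of Lemma 8 when
$$n\ge C\sqrt{s/\rho}\,\big(1/\xi+\sqrt{\log p}\big).$$

*Condition (ii).* Fix $D$, and consider the datasets $D'$ within distance $r$ of it for which $\mathcal Y(D')$ is nonempty. Each is within distance $\xi/\Delta\le r$ of a dataset typical for some $h'$. Any two of these typical datasets are within distance $4r=\tau n$. Fix one of them, with model $h$. (If there are none, there is nothing to prove.)

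If $y_a(D')>0$, then $|\hat\beta_a(D')|>7\xi$, so $|\beta'_a|>5\xi$. By Corollary 7, $a=(I,u)$ is of one of three kinds.

1. $w_a>\xi$. These coordinates form a set of size at most $s$ that does not depend on $D'$.
2. $I$ meets $U$. Since $w'_a>\xi$, (1) allows at most $|U|\Lambda/\xi=O(\xi^{-1}\log^2p)$ such coordinates.
3. $|I|<t$ and $w'_a>\xi/\tau$. By (1) there are $O(\tau s)$ such coordinates.

The first two kinds contribute $O(s+\xi^{-1}\log^3p)=O(s)$ to the logarithm of the number of possible sets. The third kind occurs only in maximal-parameter learning. There $\alpha\le(\log p)^{-3/2}$ gives $\tau\le1/\log p$, so its contribution is $O(\tau s\log p)=O(s)$. Thus (ii) holds with $H=O(s)$.

*Condition (i).* This follows from (S1) and (S2), because $n\ge C\sqrt{s/\rho}/\xi$ gives $\delta_0\le e^{-30H}$.

*Condition (iii).* All output sets have size at most $s$, so $\log|\mathcal Y|=O(s\log p)$. The bound on $n$ gives $\rho\tau^2n^2\ge(C^2/4)\,s\log p$.

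Run the mechanism of Lemma 8, followed by the final step. This is $O(\rho)$-zCDP. By Lemma 6 and (S3), it succeeds with probability at least $0.98\cdot0.95\cdot0.98\cdot0.99>2/3$. ∎

### Theorem 3

Keep only the coordinates with $|I|=2$. Take $\tau=1/2$, so that $\mu=O(\xi^{-2})$.

**(a)** We use the robustness-to-privacy method [HKMN, AUZ], followed by a correction step. The candidates are the $s$-sparse vectors $v$ with entries in $\xi\mathbb Z\cap[-\lambda,\lambda]$. There are $e^{O(s\log p)}$ of them.

The score of $v$ is the distance from $D$ to the nearest dataset typical for some $h'$ with $\|\beta'-v\|_\infty\le\xi$. If there is no such dataset, the score is $n$. Scores have sensitivity one. If $D$ is typical for $h$, rounding $\beta$ toward zero gives a candidate of score zero. When $n\ge Cs\log p/\varepsilon$, the $(\varepsilon/2)$-DP exponential mechanism therefore returns a $v$ of score at most $n/2$, with probability $0.99$.

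Apply Corollary 7 to $h$ and the model $h'$ witnessing this score. A coordinate with $|\beta_a-\beta'_a|>2\xi$ meets $U$ and has $\max\{w_a,w'_a\}>\xi$. By (1), there are at most $m=O(\xi^{-3})$ such coordinates. Hence $|\hat\beta-v|_{(m+1)}\le4\xi$.

Release $v+T_m(\hat\beta-v)$ with Laplace noise of scale $8m\Delta/\varepsilon$ in each coordinate. This step is $(\varepsilon/2)$-DP. With probability $0.99$ its error is at most $5\xi+O(m\Delta\log p/\varepsilon)$. That is at most $\alpha$ once $n\ge C\xi^{-4}\log p/\varepsilon$. For $\alpha\ge p^{-1/3}$, both requirements on $n$ are $O(p\log p/(\alpha\varepsilon))$. For structure learning, learn the parameters to within $\eta/3$ and threshold at $\eta/2$.

**(b)** Let $G(D)=\{I:\max_u|\hat\beta_{I,u}(D)|>\eta/2\}$. Let $\mathcal T$ consist of the datasets typical for some model whose edges all have sup norm at least $\eta$. Put $\gamma(D)=\Delta\cdot\operatorname{dist}(D,\mathcal T)$. If $\gamma(D)\le\xi$, set $\mathcal Y(D)=\{G(D)\}$ and
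$$Q_D(G(D))=\Pr\big[\gamma(D)+\mathcal N(0,2\Delta^2/\rho)\le\xi/2\big].$$
Otherwise let $\mathcal Y(D)$ be empty. We apply Lemma 8 with $r=n/8$.

Suppose $\gamma(D)\le\xi$. Since $2\xi+\Delta<\eta/2$, both $G(D)$ and $G(D')$ for every neighbor $D'$ equal the graph of the witnessing model. Take $R,R'$ to be the laws, on $D$ and $D'$, of the procedure that outputs this graph if the Gaussian test above passes and $\bot$ otherwise. If $\mathcal Y(D)$ and $\mathcal Y(D')$ are both empty, take point masses at $\bot$. This gives (i) provided $\delta_0\le e^{-30H}$.

By (1), every graph in $\mathcal Y$ has degree at most $\Lambda/\eta$, so $\log|\mathcal Y|=O(p\log p/\eta)$. As in the proof of Theorem 1, Corollary 7 applies to any two models arising within distance $r$ of one dataset. Their graphs agree on all pairs that avoid $U$, so they differ in $O(\eta^{-3})$ edges. Thus (ii) holds with $H=O(\eta^{-3}\log p)$.

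Conditions (i) and (iii) now hold if $\rho n^2\ge C(\eta^{-5}+p/\eta)\log p$. For $\eta\ge p^{-1/4}$ this is the stated bound. On typical data $Q_D$ gives the true graph mass at least $0.99$.

**(c)** We use propose-test-release [DL]. The margin
$$\omega(D)=\min_I\Big|\max_u|\hat\beta_{I,u}(D)|-\eta/2\Big|$$
has sensitivity $\Delta$. Output $G(D)$ if $\omega(D)+\mathrm{Lap}(\Delta/\varepsilon)>\Delta+\Delta\log(1/\delta)/\varepsilon$, and output $\bot$ otherwise.

If two neighbors have the same graph, the Laplace mechanism gives privacy. If not, both margins are at most $\Delta$, and each run outputs $\bot$ except with probability $\delta/2$. Under (2), $G(D)$ is correct and $\omega(D)\ge\eta/3$. The test then passes with probability $0.99$ when $n\ge C\log(1/\delta)/(\eta\varepsilon)$. ∎

## 7. Lower bounds

Define $\chi(1)=1$, $\chi(2)=-1$ and $\chi(b)=0$ for $b>2$. Put $\chi_I(x)=\prod_{i\in I}\chi(x_i)$. We use models $h=\sum_I\vartheta_I\chi_I$ with all $|I|=t$, in which $\vartheta_I=h_I(1,\dots,1)$. Fix $t$ disjoint vertex classes of size $q=\lfloor p/t\rfloor$, each identified with $\mathbb Z_q$.

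### 7.1 The terms $\sqrt K/(\alpha\sqrt\rho)$ and $\sqrt K/(\alpha\varepsilon)$

The lower bound in [ZKKW] uses a matching. We use the width budget to place about $1/\alpha$ interactions at each vertex. We then apply fingerprinting for exponential families, in the style of [KMS].

Put $\kappa=36\alpha$ and $d=\min\{q^{t-1},\lfloor1/(2t\kappa)\rfloor\}$. Choose $d$ distinct vectors $(z_2,\dots,z_t)\in\mathbb Z_q^{t-1}$. Let $E$ consist of the hyperedges $(x,x+z_2,\dots,x+z_t)$ for $x\in\mathbb Z_q$, with one vertex in each class. It has maximum degree $d$ and $m=qd=\Theta(K)$ hyperedges, with $m\le K$. Every $\vartheta\in[-\kappa,\kappa]^E$ gives a model of width at most $1/(2t)$.

**Lemma 9.** In each of these models, $\operatorname{Var}\big(\sum_{I\in E}c_I\chi_I\big)\le2^t\,t!\sum_Ic_I^2$ for all real coefficients $c_I$.

*Proof.* The conditional law of $x_i$ is proportional to $e^{b\chi(x_i)}$, where $b=\sum_{I\ni i}\vartheta_I\chi_{I\setminus i}$. Changing $b$ by $z$ changes this law by at most $|z|/2$ in total variation. So changing $x_j$ changes it by at most $\sum_{I\ni i,j}|\vartheta_I|$. The sum of these bounds over $i\ne j$ is at most $1/2$.

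By path coupling, Glauber dynamics contracts Hamming distance by a factor $1-1/(2p)$. Its spectral gap is therefore at least $1/(2p)$ [LPW, Theorems 14.6 and 13.1]. Equivalently, for every function $f$,
$$\operatorname{Var}f\le2\sum_i\mathbb E\operatorname{Var}(f\mid X_{-i}).$$

Let $f=\sum_Jc_J\chi_J$, where each $J$ is a $j$-element subset of a hyperedge. Put $f_i=\sum_{J\ni i}c_J\chi_{J\setminus i}$. The last inequality gives $\operatorname{Var}f\le2\sum_i\mathbb Ef_i^2$.

Exchanging the symbols $1$ and $2$ throughout any two classes preserves the model. Hence $\mathbb E\chi_J=0$ whenever $J$ is a nonempty proper subset of a hyperedge. So $f_i$ has mean zero if $j\ge2$, and it is constant if $j=1$. Induction on $j$ gives $\operatorname{Var}f\le2^jj!\sum_Jc_J^2$. ∎

Draw $\vartheta$ uniformly from $[-\kappa,\kappa]^E$, and then draw samples $X^1,\dots,X^n$. Let $\hat\vartheta$ be the learner's output, clipped to the cube. Define
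$$Z_j=\sum_{I\in E}(\kappa^2-\vartheta_I^2)\,\hat\vartheta_I\,\big(\chi_I(X^j)-\mathbb E_\vartheta\chi_I\big).$$
Differentiating the likelihood and then integrating by parts gives
$$\sum_j\mathbb EZ_j=\sum_I\mathbb E\Big[(\kappa^2-\vartheta_I^2)\frac{\partial}{\partial\vartheta_I}\mathbb E_\vartheta\hat\vartheta_I\Big]=2\,\mathbb E\langle\vartheta,\hat\vartheta\rangle.$$
On success, $\langle\vartheta,\hat\vartheta\rangle\ge\|\vartheta\|_2^2-\alpha m\kappa$. On failure it is at least $-\kappa\|\vartheta\|_1$. The learner succeeds with probability at least $2/3$ for each $\vartheta$, so
$$\sum_j\mathbb EZ_j\ge2m\kappa^2\left(\frac29-\frac16-\frac1{36}\right)=\frac{m\kappa^2}{18}.\tag{7}$$

Define $Z'_j$ in the same way, but replace $X^j$ by a fresh sample in the learner's input only. Given $\vartheta$, that output is independent of $X^j$. Thus $\mathbb EZ'_j=0$, and Lemma 9 gives $\mathbb E(Z'_j)^2=O(m\kappa^6)$.

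Under zCDP, output laws on neighbors have chi-squared divergence at most $e^{2\rho}-1$. Condition on $\vartheta$ and all the samples, apply Cauchy–Schwarz, and average. This gives
$$\mathbb EZ_j\le\sqrt{(e^{2\rho}-1)\,\mathbb E(Z'_j)^2}=O(\sqrt{\rho m}\,\kappa^3).$$
With (7), we obtain $n=\Omega(\sqrt K/(\alpha\sqrt\rho))$.

Under $(\varepsilon,\delta)$-DP, note that $|Z_j|,|Z_j'|\le2m\kappa^3$. Applying the privacy inequality to positive and negative parts gives
$$\mathbb EZ_j\le(e^\varepsilon-1)\,\mathbb E|Z'_j|+4\delta m\kappa^3=O(\varepsilon\sqrt m\,\kappa^3)$$
when $\delta\le\varepsilon/\sqrt K$. Hence $n=\Omega(\sqrt K/(\alpha\varepsilon))$.

### 7.2 The packing terms

Suppose $\alpha\ge p^{-1/2}$. Put $d=\lfloor1/(3\alpha)\rfloor$ and $b=\lfloor q/d\rfloor=\Omega(\sqrt p)$. In each of the first two classes choose $d$ disjoint blocks of size $b$. Place an arbitrary perfect matching between each block of the first class and each block of the second. Extend every resulting edge $(x,y)$ to the hyperedge $(x,y,\dots,y)$, with coefficient $3\alpha$.

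This gives $(b!)^{d^2}=\exp(\Omega(p\log p/\alpha))$ models of width at most one. They have distinct hypergraphs, and an $\alpha$-accurate estimate identifies the model.

Choose one of these models uniformly at random. Compare the output with the output on any fixed dataset. By group privacy, the mutual information between the model and the output is at most $\rho n^2$ under zCDP, and at most $\varepsilon n$ under pure DP. Fano's inequality gives, respectively,
$$n=\Omega\left(\sqrt{\frac{p\log p}{\alpha\rho}}\right)\qquad\text{and}\qquad n=\Omega\left(\frac{p\log p}{\alpha\varepsilon}\right).$$
Taking $3\alpha=\eta$ gives the same bounds for structure learning. When $\alpha<p^{-1/2}$, the term $\sqrt{K\log p/\rho}$ in Theorem 1 is already implied by Section 7.1.

### 7.3 The logarithmic terms

Take the $q$ models $3\alpha\chi_I$, for disjoint hyperedges $I$. Each has KL divergence $O(\alpha^2)$ from the uniform distribution. Fano's inequality gives the standard bound $n=\Omega(\log p/\alpha^2)$, as in [SW]. Likewise, structure learning needs $\Omega(\log p/\eta^2)$ samples.

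Finally, consider an $(\varepsilon,\delta)$-DP structure learner with $\delta\le\varepsilon/p$, and the $q$ single-edge models $\eta\chi_I$. On uniform data, the learner outputs one of their graphs with probability at most $1/q$. The corresponding model has total variation distance $O(\eta)$ from uniform. Its dataset can therefore be coupled with a uniform dataset so that, with probability $5/6$, they differ in at most $g=\lfloor C\eta n\rfloor$ samples. Group privacy gives
$$\frac23-\frac16\le e^{\varepsilon g}\Big(\frac1q+g\delta\Big)\le\frac{2e^{2\varepsilon g}}q.$$
Hence $n=\Omega(\log p/(\eta\varepsilon))$, which matches Theorem 3(c) when $\delta\ge p^{-O(1)}$.

This completes the proofs of Theorems 1–3. ∎

## References

- [AUZ] H. Asi, J. Ullman, L. Zakynthinou. From robustness to privacy and back. ICML 2023.
- [BS] M. Bun, T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016.
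- [BV] V. Balcer, S. Vadhan. Differential privacy on finite computers. J. Privacy and Confidentiality, 2019.
- [Ch] S. Chatterjee. Stein's method for concentration inequalities. Probab. Theory Related Fields, 2007.
- [DL] C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
- [DR] D. Durfee, R. Rogers. Practical differentially private top-k selection with pay-what-you-get composition. NeurIPS 2019.
- [GKM] B. Ghazi, R. Kumar, P. Manurangsi. On avoiding the union bound when answering multiple differentially private queries. arXiv:2012.09116.
- [HKMN] S. Hopkins, G. Kamath, M. Majid, S. Narayanan. Robustness implies privacy in statistical estimation. STOC 2023.
- [JSVLM] A. Jayakumar, S. Shukla, M. Vuffray, A. Lokhov, S. Misra. Computationally sufficient statistics for Ising models. arXiv:2602.12449.
- [KM] A. Klivans, R. Meka. Learning graphical models using multiplicative weights. FOCS 2017.
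- [KMS] G. Kamath, A. Mouzakis, V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. arXiv:2205.08532.
- [LPW] D. Levin, Y. Peres, E. Wilmer. *Markov Chains and Mixing Times.* AMS, 2009.
- [LWMW] Y. Lin, E. Wang, Y.-A. Ma, Y.-X. Wang. Purifying approximate differential privacy with randomized post-processing. arXiv:2503.21071.
- [NWJ] X. Nguyen, M. Wainwright, M. Jordan. Estimating divergence functionals and the likelihood ratio by convex risk minimization. IEEE Trans. Inf. Theory, 2010.
- [SCV] J. Steinhardt, M. Charikar, G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. ITCS 2018.
- [SW] N. Santhanam, M. Wainwright. Information-theoretic limits of selecting binary graphical models in high dimensions. IEEE Trans. Inf. Theory, 2012.
- [VML] M. Vuffray, S. Misra, A. Lokhov. Efficient learning of discrete graphical models. NeurIPS 2020.
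- [VMLC] M. Vuffray, S. Misra, A. Lokhov, M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. NIPS 2016.
- [WSD] S. Wu, S. Sanghavi, A. Dimakis. Sparse logistic regression learns all discrete pairwise graphical models. NeurIPS 2019.
- [ZKKW] H. Zhang, G. Kamath, J. Kulkarni, Z. S. Wu. Privately learning Markov random fields. ICML 2020; arXiv:2002.09463.
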